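\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IQ}{I_{\mathrm{Quad}}}

\title{\bf A zero--one law for spectral estimation from incomplete records}
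\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaps in a time series spread power from the peaks of its spectrum over all other frequencies. The resulting bias of lag-window, multitaper and Welch estimators can be subtracted, but the remaining variance grows with the dynamic range. This article determines how much of that loss is unavoidable. Suppose that a fraction $p$ of the record is observed, with independent or Markov gaps. As the dynamic range grows, the Fisher information about the spectrum, relative to that in the complete record, tends to one on the fraction $p$ of frequencies where the spectrum is largest, and to zero on the rest. The first limit requires no knowledge of the spectrum: a bias correction reproduces any quadratic estimator of the band-pass filtered complete record, with negligible added error. No estimator that is quadratic in the observed values attains even the optimal rate at these frequencies. The bounds hold in finite samples, and rest on a theorem on stable interpolation of multiband signals from random samples at any density above Landau's.
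\end{abstract}

\section{Spectral Estimation from Incomplete Records} \label{sec:intro}

Let $\{X_t : t\in\Z\}$ be a real stationary process with mean zero and power spectral density $f$. Frequencies lie on the circle of length $2\pi$. Integrals over frequency, and the measure $|E|$ of a set of frequencies, are normalised so that the circle has measure one. We write $\#A$ for cardinality, $1_A$ for an indicator and $\hat a(\nu)=\sum_t a_t\e^{i\nu t}$, and we scale $f$ so that $\E|\sum_t a_tX_t|^2=\int|\hat a|^2f$. Let $\cF_\lambda$ be the class of even positive $f$ with $|\log f(\nu)-\log f(\nu')|\le\lambda|\nu-\nu'|$. The dynamic range $\max f/\min f$ in this class can be as large as $\e^{\pi\lambda}$.

\begin{assumption} \label{ass:process}
The process is $X_t=\sum_{j\in\Z}\psi_j\epsilon_{t-j}$, where the $\epsilon_t$ are independent and identically distributed with mean zero, unit variance, finite fourth moment and bounded density. Its spectral density lies in $\cF_\lambda$.
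\end{assumption}

\begin{assumption} \label{ass:mask}
The mask $\{\xi_t\}$ is a stationary Markov chain on $\{0,1\}$, independent of $\{X_t\}$, with known positive transition probabilities and $\pr(\xi_t=1)=p$. With $[n]=\{1,\dots,n\}$, we observe the set $O=\{t\in[n]:\xi_t=1\}$ and the values $X_t$ for $t\in O$.
\end{assumption}

For complete records, \citet{astfalck} correct the finite-sample bias of the whole family of quadratic estimators by inverting the known spectral window. The same principle has long been applied to gaps \citep{parzen,scheinok,bloomfield}; see \citet{efromovich,guillaumin,chavanne} for later developments. It has a price. If the $\xi_t$ are independent, then $\xi_tX_t/p$ has spectral density $f+p^{-1}(1-p)\int f$. Subtracting the constant removes the bias, but leaves the asymptotic variance at $\omega$ multiplied by
\begin{equation} \label{eqn:classical}
\Big\{1+\frac{(1-p)\int f}{p\,f(\omega)}\Big\}^2,
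\end{equation}
which can be of the order of the squared dynamic range. Proposed remedies include tapers adapted to the gaps \citep{chave} and iterated imputation \citep{baghi,guinness}. \citet{burke} find numerically that, when gaps are frequent, correcting for the window loses an order of magnitude in precision against the exact likelihood. We know of no earlier result that says which frequencies can be recovered when the dynamic range is large, or at what cost. The answer depends on a quantile of $f$, in place of the mean in \eqref{eqn:classical}.

\begin{definition}
For $0<u<1$ let $f_u=\inf\{s:|\{f>s\}|\le u\}$ be the upper $u$-quantile of $f$. Fix $0<\delta\le\min(p,1-p)/20$. A frequency $\omega$ is strong if $f(\omega)\ge\e^{\delta\lambda}f_{p-\delta}$, and weak if $f(\omega)\le\e^{-\delta\lambda}f_{p+\delta}$.
\end{definition}

\begin{example}[Fixed shape in decibels] \label{exa:shape}
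Let $f=\e^{\lambda V}$ with $V$ even and $1$-Lipschitz. If $|\{V\ge V(\omega)\}|<p$, then $\omega$ is strong for some $\delta$ that does not depend on $\lambda$. If $|\{V>V(\omega)\}|>p$, then it is weak for some such $\delta$.
\end{example}

Theorem~\ref{thm:fisher} shows that the gaps remove a vanishing share of the Fisher information at a strong frequency, and all but a vanishing share at a weak one. The dividing line depends on the mask only through $p$, whatever the mean gap length. Theorem~\ref{thm:estimator} gives a bias correction that realises the first statement when $f$ is unknown. Corollary~\ref{cor:quadratic} shows that no correction which keeps the estimator quadratic can do so.

Assumptions~\ref{ass:process} and \ref{ass:mask} hold throughout. The positive constants $C$ and $c$ may change between occurrences and, in the statistical results, depend only on $\delta$ and on the laws of $\{\xi_t\}$ and $\epsilon_0$. We always take $\lambda\ge C$ and $n\ge4\lambda^2$.

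Even a complete record needs protection from leakage, for which we use a fixed filter. Let $m=\lceil\lambda^2\rceil$ and $q_j=2^{-m}\binom mj$. Then $|\hat q(u)|^2=\cos^{2m}(u/2)$ lies between $1-\lambda^2u^2/2$ and $\exp(-\lambda^2u^2/4)$ for $|u|\le\pi$. Hence, for any $f\in\cF_\lambda$ and any $\omega$, the function $g(u)=|\hat q(u)|^2f(\omega+u)/f(\omega)$ satisfies
\begin{equation} \label{eqn:g}
g(u)\le\e,\qquad |g(u)-1|\le2\lambda|u|,\qquad g(u)\ge(2\e)^{-1}\ \text{ if }|u|\le1/\lambda.
\end{equation}
The demodulated and filtered process $Y_t(\omega)=\sum_{j=0}^mq_j\e^{-i\omega(t+j)}X_{t+j}$ has
\begin{equation} \label{eqn:Y}
\E\Big|\sum_ta_tY_t(\omega)\Big|^2=f(\omega)\int|\hat a|^2g.
\end{equation}

\begin{definition}
Let $\cT=\{R+1,\dots,n-m-R\}$, where $R\le C\lambda$ is fixed in Section~\ref{sec:interp}, and let $Y$ be the vector of the $Y_t(\omega)$, $t\in\cT$. A quadratic estimator of the complete record is $\IQ(\omega)=Y^\rH QY$, where $Q$ is any non-random Hermitian matrix.
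\end{definition}

This is the family of \citet{astfalck}, applied after the filter. When $\tr(Q)=1$, their factor of variance reduction is the squared Frobenius norm $\|Q\|_\rF^2$. By \eqref{eqn:g} and \eqref{eqn:Y}, the matrix $\Gamma=\E[YY^\rH]$ has operator norm at most $\e f(\omega)$. A quadratic form in the $\epsilon_t$ has variance at most $C$ times its squared Frobenius norm, and so
\begin{equation} \label{eqn:var}
\var[Y^\rH QY]\le Cf(\omega)^2\|Q\|_\rF^2.
\end{equation}

\begin{example}[Welch's estimator] \label{exa:welch}
Place the taper $(2/L)^{1/2}\sin(\pi j/L)$, $0\le j<L$, where $L\ge2$, on each of $M=\lfloor\#\cT/L\rfloor$ disjoint segments of $\cT$. Averaging the outer products gives $Q$ with $\|Q\|_\rF^2=1/M$. Since $|u|\le(\pi/2)|1-\e^{iu}|$, every $a$ in the span of these tapers satisfies
\begin{equation} \label{eqn:sine}
\int|\hat a|^2u^2\le\frac{\pi^2}4\sum_t|a_t-a_{t-1}|^2\le\frac{49}{L^2}\sum_t|a_t|^2.
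\end{equation}
The relative bias is therefore at most $14\lambda/L$. The choice $L=\lceil(\lambda^2n)^{1/3}\rceil$ gives a relative mean squared error of at most $C(\lambda/n)^{2/3}$.
\end{example}

\section{Interpolation from a Random Set} \label{sec:interp}

Stable recovery of signals with spectrum in $E$ requires samples of density at least $|E|$ \citep{landau}. When $E$ is an interval, completeness is governed by the density of \citet{beurling}. When $E$ has several components, density alone is insufficient, because the components may alias onto each other. Certain deterministic sets work for every $E$ of smaller measure \citep{bertolini}, whereas random sets do not work for all $E$ at once \citep{olevskii}. Random samples of a Gaussian process have also been studied through mutual information \citep{tulino}. We need, for a fixed $E$, local interpolation with exponentially small error and failure probability, and with little amplification of the other frequencies.

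Call $S\subset\Z$ a Markov set if it is the set of visits to a given state by a stationary finite Markov chain with positive transition probabilities. Its density is $\rho=\pr(0\in S)$. The ratio of a $k$-step transition probability to the stationary probability is bounded below and equals $1+\mathcal O(\e^{-ck})$. Consequently
\begin{equation} \label{eqn:mix}
|\pr(A\cap B)-\pr(A)\pr(B)|\le C\e^{-ck}\pr(A)\pr(B)
\end{equation}
whenever $A$ and $B$ are determined by sets of times at distance $k\ge1$, each a union of at most two finite or infinite intervals. Write $1_t$ for $1_{\{t\}}$, and $\cJ(E)=\{a\in\ell^1:\hat a=0\text{ on }E\}$.

\begin{lemma} \label{lem:dense}
Let $S$ be a Markov set and let $E$ be compact with $|E|<\rho$. Almost surely, $\cJ(E)+\mathrm{span}\{1_s:s\in S\}$ is dense in $\ell^1$.
\end{lemma}

\begin{proof}
Choose $d>0$ so that the $d$-neighbourhood $E'$ of $E$ has $|E'|<\rho$. Let $\mathcal W(S)$ be the space of $y\in\ell^2$ supported on $S$ with $\hat y=0$ almost everywhere on $E'$. We first count dimensions, in the manner of von Neumann. Let $P$ be multiplication by $1_S$ on $\ell^2$, and let $\Pi$ multiply the Fourier transform by $1_{E'}$. Put $\tau(A)=\E[A_{00}]$. For products $A,B$ of these projections, stationarity gives
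\[
\tau(AB)=\sum_t\E[A_{0,t}B_{t,0}]=\sum_t\E[A_{-t,0}B_{0,-t}]=\tau(BA).
\]
Thus $\tau\{(P\Pi P)^j\}=\tau\{(\Pi P\Pi)^j\}$ for $j\ge1$, and binomial expansion yields
\[
\rho-\tau\{(P-P\Pi P)^k\}=|E'|-\tau\{(\Pi-\Pi P\Pi)^k\}\le|E'|.
\]
As $k\to\infty$, $(P-P\Pi P)^k$ converges strongly to the projection onto $\mathcal W(S)$. So, with positive probability, $\mathcal W(S)$ contains a sequence with $y_0\ne0$.

Consider the event that $\mathcal W(S\cup F)$ contains such a sequence for some finite $F$. For every $k$ it is determined by $S\setminus[-k,k]$. By \eqref{eqn:mix} it is independent of itself, and so has probability one. By stationarity, almost surely there is for every $t$ a finite $F$ and a $y\in\mathcal W(S\cup F)$ with $y_t\ne0$.

Now let $x\in\ell^\infty$ vanish on $S$ and annihilate $\cJ(E)$, and take any such $y$. If $\chi\in\ell^2$ and $\hat\chi$ is supported in $(-d,d)$, then the pointwise product $y\chi$ lies in $\cJ(E)$, and so $\sum_sx_sy_s\chi_s=0$. Hence the transform of $xy$ vanishes on $(-d,d)$. But $xy$ is supported on $F$, so its transform is a trigonometric polynomial, and $xy=0$. Therefore $x_t=0$ for every $t$, and the Hahn--Banach theorem gives the result.
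\end{proof}

\begin{proposition} \label{prop:interp}
Let $S$ be a Markov set, $E$ a compact set with $|E|<\rho$, and $\theta>0$. There are $\kappa,C,c>0$, depending on $E$, $\theta$ and the chain, with the following property. For $R=\lceil\kappa\lambda\rceil$, with probability at least $1-C\e^{-c\lambda}$, some sequence $y$ supported on $\{0\}\cup(S\cap[-R,R])$ satisfies
\begin{equation} \label{eqn:filter}
y_0=1,\qquad \|y\|_1\le\e^{\theta\lambda},\qquad \sup_E|\hat y|\le\e^{-2\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $0<d<1$ so that the closed $d$-neighbourhood $E'$ of $E$ has $|E'|<\rho$, and write $\cJ=\cJ(E')$. Put $\kappa=64/d^2$. Choose $0<\alpha<d/2$ so small that $\beta=\alpha\log(4\e/\alpha)$ satisfies $\beta\kappa\le\min(\theta,1)/2$. We first solve the problem with the help of a sparse set of extra times, and then remove those times.

Call $t$ regular if some $b^t$ supported on $S\cap[t-L,t+L]$, with $\|b^t\|_1\le L$, makes $1_t-b^t-r^t\in\cJ$ for some $r^t$ with $\|r^t\|_1\le1/2$. This depends only on $S\cap[t-L,t+L]$. By Lemma~\ref{lem:dense}, the probability $\varepsilon_L$ that $t$ is irregular tends to zero as $L\to\infty$. Let $F$ be the set of irregular times. Within a residue class modulo $2L+1$, \eqref{eqn:mix} bounds the probability that a time is irregular, given the status of the earlier ones, by $C_0\varepsilon_L$, with $C_0$ independent of $L$. Fix $L$ with $C_0\varepsilon_L\le\alpha/10$. Binomial domination and Hoeffding's inequality in each class give
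\begin{equation} \label{eqn:sparse}
\pr\big[\#(F\cap[-R,R])>\alpha(2R+1)/5\big]\le C\e^{-cR}.
\end{equation}

For $t\in F$ put $b^t=1_t$ and $r^t=0$. Define operators on $\ell^1$ by $\mathcal B1_t=b^t$ and $\mathcal R1_t=r^t$. Their norms are at most $L$ and $1/2$, and $1-\mathcal B-\mathcal R$ maps $\ell^1$ into $\cJ$. Hence $T=\mathcal B(1-\mathcal R)^{-1}$ has norm at most $2L$, and for every $a\in\ell^1$ the sequence $Ta$ is supported on $S\cup F$ and $a-Ta\in\cJ$. Fix a non-random $z\in\cJ$ with $z_0=1$, by taking $\hat z$ to be a smooth bump off $E'$. Let $z'$ be its restriction to $[-L_0,L_0]$, where $L_0$ is such that $\|z-z'\|_1\le1/(4L)$. Then $v=z'+T(z-z')$ lies in $\cJ$, is supported on $S\cup F\cup[-L_0,L_0]$, and has $|v_0|\ge1/2$ and $\|v\|_1\le C$.

Let $F'$ consist of the non-zero elements of $F\cup[-L_0,L_0]$ in $[-R,R]$. For large $R$, outside the event in \eqref{eqn:sparse}, $k=\#F'\le\alpha R$. Put
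\[
w_t=\binom{2R}{R+t}\Big/\binom{2R}{R},\qquad \chi_t=w_t\prod_{s\in F'}\frac{\sin\{(s-t)/R\}}{\sin(s/R)}.
\]
Then $\chi_0=1$, and $\chi$ vanishes on $F'$ and outside $[-R,R]$. The product is a linear combination of the $\e^{ijt/R}$ with $|j|\le k$. The $j$th smallest $|s|$ in $F'$ is at least $j/2$, so the moduli of the coefficients sum to at most
\[
\prod_{s\in F'}\frac{2R}{|s|}\le\frac{(4R)^k}{k!}\le\e^{\beta R}.
\]
Also $|\hat w(u)|\le(2R+1)\e^{-Ru^2/4}$ for $|u|\le\pi$, and $k/R\le d/2$. It follows that $|\chi_t|\le\e^{\beta R}$, and that $|\hat\chi(u)|\le(2R+1)\e^{\beta R-Rd^2/16}$ for $d\le|u|\le\pi$. The sequence $y=v\chi/v_0$ has the required support, $y_0=1$ and $\|y\|_1\le C\e^{\theta\lambda/2}$. For $\nu\in E$ we have $\hat v(\nu-u)=0$ whenever $|u|\le d$. Therefore $|\hat y(\nu)|\le2|(\hat v*\hat\chi)(\nu)|\le C\lambda\e^{-7\lambda/2}$, which gives \eqref{eqn:filter} for large $\lambda$.
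\end{proof}

From now on $\theta=\delta/20$. Divide the circle into $D=\lceil2\pi/\theta\rceil$ equal closed arcs, called cells. On each cell $\log f$ varies by at most $\theta\lambda$. Let $E_+$ be the union of the cells contained in $\{f>f_{p-\delta}\}$, and $E_-$ the union of those contained in $\{f<f_{p+\delta}\}$. Then
\begin{equation} \label{eqn:cells}
\begin{aligned}
|E_+|&\le p-\delta, & f&\le\e^{\theta\lambda}f_{p-\delta}\ \text{ off }E_+,\\
|E_-|&\le1-p-\delta, & f&\ge\e^{-\theta\lambda}f_{p+\delta}\ \text{ off }E_-.
\end{aligned}
\end{equation}

Given a Markov set $S$, call $t$ good if $S$ meets both $[t-R,t-1]$ and $[t+1,t+R]$, and if the sequence of Proposition~\ref{prop:interp} exists for $S-t$ and for every union of cells $E$ with $|E|<\rho$. For a given $E$, let $y^t$ be that sequence translated back to $t$, chosen as a function of $S\cap[t-R,t+R]$. We use only three Markov sets and finitely many $E$, so one $R\le C\lambda$ serves for all. A given time is good with probability at least $1-C\e^{-c\lambda}$.

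For good $t\notin S$ define the residual $U_t=\sum_sy^t_sX_s$, and put $U_t=0$ for all other $t$. At every good time, the interpolant $\check X_t=X_t-U_t$ is a linear combination of the $X_s$ with $s\in S\cap[t-R,t+R]$. Let $G_t$ indicate that $t,\dots,t+m$ are all good. When $G_t=1$, let $\check Y_t(\omega)$ be $Y_t(\omega)$ computed from $\check X$. We still have $\pr(G_t=0)\le C\e^{-c\lambda}$.

\begin{lemma} \label{lem:sum}
If $v=\sum_tc_ty^t$, where $|c_t|\le1$ and the sum is over at most $n$ good times, then $\int|\hat v|^2\le C\lambda n\e^{2\theta\lambda}$ and $\int_E|\hat v|^2\le C\lambda^2n\e^{-4\lambda}$.
\end{lemma}

\begin{proof}
Each time lies in the support of at most $2R+1$ of the $y^t$, which gives the first bound. For non-empty $E$, the supremum over $E$ is a norm on trigonometric polynomials of degree at most $R$. By Auerbach's lemma this space has a basis $\phi_1,\dots,\phi_{2R+1}$ of unit vectors whose coordinate functionals have norm one. So $\e^{-i\nu t}\hat y^t(\nu)=\sum_k\alpha_{tk}\phi_k(\nu)$ with $|\alpha_{tk}|\le\e^{-2\lambda}$. On $E$ we then have $|\hat v(\nu)|\le\sum_k|\sum_tc_t\alpha_{tk}\e^{i\nu t}|$, and Parseval's identity gives the second bound.
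\end{proof}

\section{Statistical Properties} \label{sec:properties}

\subsection{Fisher information}

Let $\Sigma_O$ be the covariance matrix of $(X_t)_{t\in O}$. Define the effective sample size at frequency $\nu$ as
\[
n_O(\nu)=f(\nu)\sup_a\frac{|\hat a(\nu)|^2}{\int|\hat a|^2f}=f(\nu)\sum_{s,t\in O}\e^{i\nu(t-s)}(\Sigma_O^{-1})_{st},
\]
where $a$ is non-zero and supported on $O$. This is $f$ divided by the spectrum of \citet{capon}. It is even in $\nu$, and $\int n_O=\#O$. For white noise it equals $\#O\approx pn$ at every frequency. At large dynamic range the same total is distributed very differently.

\begin{proposition} \label{prop:ess}
Let $|\nu-\omega|\le1/\lambda$. Then
\begin{itemize}
\item[(a)] $n_{[n]}(\nu)\le n+C\lambda n^{1/2}$ for every $\omega$;
\item[(b)] $\E[n_O(\nu)]\le Cn\e^{-c\lambda}$ if $\omega$ is weak;
\item[(c)] $\E[n_O(\nu)]\ge n(1-C\e^{-c\lambda}-C\lambda^2n^{-1/2})$ if $\omega$ is strong.
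\end{itemize}
\end{proposition}

\begin{proof}
If $A\subset\Z$ is a union of $k$ finite intervals, the Cauchy--Schwarz inequality and the first inequality in \eqref{eqn:sine} give
\begin{equation} \label{eqn:runs}
\int|\hat 1_A|^2(1+2\lambda|u|)\le\#A+\pi\lambda(2k\,\#A)^{1/2}.
\end{equation}
If a finitely supported $z$ equals $\e^{i\nu t}$ on $O$, then $\hat a(\nu)=\sum_ta_tz_t$ for $a$ supported on $O$. Since $f$ is even, Parseval's identity and the Cauchy--Schwarz inequality give
\[
n_O(\nu)\le\|z\|_*^2,\qquad\text{where }\|z\|_*^2=f(\nu)\int|\hat z|^2/f.
\]
For finite $A$ put $A^+=A+\{-m,\dots,0\}$ and $z^A_t=\e^{i\nu t}(1_{A^+}*q)_t$. This equals $\e^{i\nu t}$ on $A$, and $|\e^{i\nu t}-z^A_t|\le1$ everywhere. Applying \eqref{eqn:g} to $1/f\in\cF_\lambda$ at $-\nu$,
\begin{equation} \label{eqn:zA}
\|z^A\|_*^2\le\int|\hat 1_{A^+}|^2\min(\e,1+2\lambda|u|).
\end{equation}
Taking $A=[n]$ and using \eqref{eqn:runs} proves (a).

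For (b), take $S=\{t:\xi_t=0\}$, of density $1-p$, and $E=E_-$. Let $A$ be the set of times in $O$ that are not good. For $t\in O\setminus A$, the sequence $y^t$ vanishes at every other observed time. Hence
\[
z=z^A+v,\qquad v=\sum_{t\in O\setminus A}(\e^{i\nu t}-z^A_t)y^t,
\]
equals $\e^{i\nu t}$ on $O$. By \eqref{eqn:zA}, $\E\|z^A\|_*^2\le\e(m+1)\E[\#A]\le Cn\e^{-c\lambda}$. By \eqref{eqn:cells}, $f(\nu)/f\le\e^{1+(\theta-\delta)\lambda}$ off $E_-$, and $f(\nu)/f\le\e^{\pi\lambda}$ everywhere. Lemma~\ref{lem:sum} gives $\|v\|_*^2\le C\lambda^2n\{\e^{(3\theta-\delta)\lambda}+\e^{(\pi-4)\lambda}\}$, which proves (b).

For (c), take $S=\{t:\xi_t=1\}$ and $E=E_+$. Let $A=\{t\in\cT:G_t=1\}$ and $\beta=1-\#A/n$. Then $A$ is a union of at most $n\beta$ intervals, and $\E[\beta]\le C(\lambda^2/n+\e^{-c\lambda})$. Write
\[
\sum_ta_tX_t=\sum_{t\in A}\check Y_t(\nu)=\sum_{t\in A}Y_t(\nu)-\sum_sc_sU_s,
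\]
where $a$ is supported on $O$ and $|c_s|\le1$. By \eqref{eqn:cells}, $\nu\in E_+$, and so $|\hat a(\nu)|\ge n(1-\beta-\e^{-2\lambda})$. Given the mask, the first sum on the right has variance at most $nf(\nu)(1+C\lambda\beta^{1/2})$, by \eqref{eqn:g}, \eqref{eqn:Y} and \eqref{eqn:runs}. By Lemma~\ref{lem:sum}, the second has variance at most
\[
C\lambda^2n\{\e^{3\theta\lambda}+\e^{(\pi-4)\lambda}\}f_{p-\delta}\le Cn\e^{-c\lambda}f(\nu).
\]
Since $(1-x)_+^2/(1+x')^2\ge1-2x-2x'$ for $x,x'\ge0$, we obtain $n_O(\nu)/n\ge1-C\lambda\beta^{1/2}-C\e^{-c\lambda}$. Taking expectations proves (c).
\end{proof}

For the rest of this section $\{X_t\}$ is Gaussian. Let $J$ be the set of frequencies within $h$ of $\pm\omega$. Let $\cI_O$ be the Fisher information in $(X_t)_{t\in O}$ about $\vartheta$, at $\vartheta=0$, in the family $f(1+\vartheta1_J)$. The mask is ancillary, so the incomplete record carries information $\E[\cI_O]$.

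\begin{theorem}[Zero--one law] \label{thm:fisher}
For every $f\in\cF_\lambda$ and every $C/n\le h\le1/\lambda$,
\[
\frac{\E[\cI_O]}{\cI_{[n]}}\ \begin{cases}\ \ge1-C\e^{-c\lambda}-C\lambda^2n^{-1/2} & \text{if $\omega$ is strong},\\ \ \le C\e^{-c\lambda} & \text{if $\omega$ is weak}.\end{cases}
\]
\end{theorem}

\begin{proof}
We have $\cI_O=\tr\{(\Sigma_O^{-1}\Sigma_O')^2\}/2$, where $\Sigma_O'$ is the covariance matrix for the density $f1_J$. In $L^2(f)$, let $P_O$ project onto the span of the $\e^{i\nu t}$ with $t\in O$, and put $K_O=1_JP_O1_J$. Then $K_O$ and $\Sigma_O^{-1}\Sigma_O'$ have the same non-zero eigenvalues, $0\le K_O\le K_{[n]}\le1$, and $\tr(K_O)=\int_Jn_O$. Hence
\[
\cI_O\le\frac12\int_Jn_O,\qquad \cI_{[n]}-\cI_O=\frac12\tr\{(K_{[n]}-K_O)(K_{[n]}+K_O)\}\le\int_J(n_{[n]}-n_O).
\]
By Proposition~\ref{prop:ess} it remains to show that $\cI_{[n]}\ge cnh$. Take $L=\lceil10/h\rceil$ in Example~\ref{exa:welch}. The tapers span a space of dimension $M\ge cnh$, and by \eqref{eqn:sine} each $a$ in it has at least half of $\int|\hat a|^2$ in $|u|\le h$. By \eqref{eqn:g} and \eqref{eqn:Y}, the band $J$ contributes at least a fraction $(4\e^2)^{-1}$ of the variance of $\sum_ta_tY_t(\omega)$. The min--max principle gives $K_{[n]}$ at least $M$ eigenvalues of at least this size.
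\end{proof}

\subsection{Lower bounds for estimation}

\begin{corollary}[All estimators] \label{cor:weak}
Let $f\in\cF_{\lambda/2}$, let $\omega$ be weak, and put
\begin{equation} \label{eqn:r}
r=c\min\{1,(\lambda\e^{c\lambda}/n)^{1/3}\}.
\end{equation}
There is an $f^\dagger\in\cF_\lambda$, equal to $f$ except within $1/\lambda$ of $\pm\omega$, such that every estimator of the spectral density at $\omega$ has relative error at least $r/4$, with probability at least $1/3$, under $f$ or under $f^\dagger$. For the complete record the same holds at every $\omega$ with $r=c(\lambda/n)^{1/3}$.
\end{corollary}

\begin{proof}
Let $d(\nu,\omega)$ be the distance from $\nu$ to $\{\pm\omega\}$, and put $f^\dagger=f\exp[\{r-\lambda d(\cdot,\omega)/2\}_+]$. With $h=2r/\lambda\le1/\lambda$ we have $0\le f^\dagger-f\le2rf1_J$. Given the mask, the Kullback--Leibler divergence of $f^\dagger$ from $f$ is $\sum_j\{x_j-\log(1+x_j)\}/2\le\sum_jx_j^2/4$, where the $x_j$ are the eigenvalues of $\Sigma_O^{-1}$ times the change in covariance. They lie in $[0,2r]$ and sum to at most $2r\int_Jn_O$. By Proposition~\ref{prop:ess}(b), the expected divergence is at most $Cr^3n\e^{-c\lambda}/\lambda$. This is at most $1/9$ if the constant in \eqref{eqn:r} is small, and then Pinsker's inequality bounds the total variation distance by $1/3$. No number is within relative error $r/4$ of both $f(\omega)$ and $\e^rf(\omega)$, and the claim follows. For the complete record use Proposition~\ref{prop:ess}(a).
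\end{proof}

Thus Example~\ref{exa:welch} has the optimal rate for complete records. With gaps, the error at a weak frequency is larger by a power of $\e^\lambda$, and consistent estimation is impossible there once $\lambda\ge C\log n$. Estimators that are quadratic in the observed values suffer this loss at strong frequencies too. They include the Lomb--Scargle periodogram, missing-data multitapers with fixed weights, and every correction of these that is linear with coefficients depending only on the mask.

\begin{corollary}[Quadratic estimators] \label{cor:quadratic}
Fix $\omega$, and consider any estimator $\sum_{s,t\in O}Q_{st}X_sX_t$ with real $Q$ depending arbitrarily on $O$, $n$, $\lambda$ and $\omega$. There is an $f\in\cF_\lambda$ for which $\omega$ is strong and the relative error is at least $cr$ with probability at least $c$, where $r$ is given by \eqref{eqn:r}.
\end{corollary}

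\begin{proof}
Let $a=\min(p,1-p)/10\ge2\delta$. Choose $\nu_1,\dots,\nu_k$ in the set $\{\nu:d(\nu,\omega)\ge8a\}$, with $k\le C$, so that every $\nu$ in that set has $d(\nu,\nu_i)\le2a$ for some $i$. Define
\[
f^{i}=\exp\big[\lambda\max\{0,\ a-d(\cdot,\omega)/2,\ 3a-d(\cdot,\nu_i)/2\}\big],
\]
and put $f^{ij}=(f^i+f^j)/2$ and $\bar f=k^{-1}\sum_if^i$. All of these lie in $\cF_{\lambda/2}$ and equal $\e^{a\lambda}$ at $\omega$. Both $f^{ij}$ and its perturbation $f^{ij\dagger}$ equal one outside a set of measure at most $9a$, so $\omega$ is strong for them. In contrast, $\bar f\ge\e^{2a\lambda}/k$ on a set of measure at least $1-6a>p+\delta$, so $\omega$ is weak for $\bar f$.

Condition on the mask, take $Q$ symmetric, and let $\Sigma^i$ be the covariance matrix under $f^i$. The numbers $t_{ij}=\tr(Q\Sigma^iQ\Sigma^j)$ are non-negative. The variance under $\bar f$ is $2k^{-2}\sum_{i,j}t_{ij}$, while that under $f^{ij}$ is at least $t_{ij}$. The bias is linear in the spectral density. So the mean squared error under $\bar f$ is at most twice its maximum over the $f^{ij}$, and the same holds for the perturbed densities.

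By Markov's inequality, the conditional divergence of $\bar f^\dagger$ from $\bar f$ is at most $2/9$ on a set of masks of probability at least $1/2$. For these masks, the argument of Corollary~\ref{cor:weak} gives a mean squared error of at least $r^2\e^{2a\lambda}/48$ under $\bar f$ or $\bar f^\dagger$, and so at least half of that under some $f^{ij}$ or $f^{ij\dagger}$. A quadratic polynomial $Z$ in Gaussian variables satisfies $\E[Z^4]\le81(\E[Z^2])^2$. The Paley--Zygmund inequality therefore gives a relative error of at least $cr$ with conditional probability at least $c$. One of the $2k^2$ densities works for a set of masks of probability at least $1/(4k^2)$.
\end{proof}

\section{Bias correction for incomplete records} \label{sec:correction}

\subsection{Bias correction}

We return to the linear processes of Assumption~\ref{ass:process}. Substituting $\check X$ for $X$ in $\IQ(\omega)$ leaves a bias that is small in $\lambda$ but need not decrease with $n$. To remove it exactly, we hold out a few observations, measure the residuals there, and weight them by inverse probabilities. The weighting is that of \citet{horvitz}, in the augmented form associated with \citet{robins}.

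Assign each observed time to a held-out set $H$, independently with probability $\delta/(2p)$, and let $S$ be the remaining observed times. The labels `in $S$', `in $H$' and `missing' form a Markov chain with positive transition probabilities, so $S$ is a Markov set of density $p-\delta/2$. Call the maximal intervals of $\Z\setminus S$ holes. Given $S$, the labels in different holes are independent, with laws that depend only on the lengths of the holes. For $s,t\notin S$ put
\[
\eta_{st}=\frac{1(s,t\in H)}{\pr(s,t\in H\mid S)},\qquad\eta_s=\eta_{ss}.
\]
These weights are at most $C$, because changing two labels changes the probability of a path by a bounded factor.

Fix a union of cells $E$ with $|E|<p-\delta/2$, and form $U_t$, $\check X_t$ and $G_t$ as in Section~\ref{sec:interp}. Write $Y=AX$, where $X=(X_1,\dots,X_n)^\rT$ and $\|A\|\le1$. Put
\[
W_{st}=Q_{st}\frac{G_sG_t}{\E[G_sG_t]},\qquad B=A^\rH WA,
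\]
and define the corrected estimator
\begin{equation} \label{eqn:estimator}
\tilde I^E(\omega)=\check X^\rH B\check X+2\,\mathrm{Re}\sum_{s\notin S}\eta_s\bar U_s(B\check X)_s+\sum_{s,t\notin S}\eta_{st}\bar U_sB_{st}U_t.
\end{equation}
The non-zero rows and columns of $B$ belong to good times in $[R+1,n-R]$, and residuals are needed only on $H$. So \eqref{eqn:estimator} uses only the observed data.

\begin{proposition} \label{prop:correct}
For every $\omega$ and $Q$, $\E[\tilde I^E(\omega)\mid X]=\IQ(\omega)$. If $f\le\e^{6\theta\lambda}f_{p-\delta}$ off $E$, then also
\begin{equation} \label{eqn:coupling}
\E|\tilde I^E(\omega)-\IQ(\omega)|^2\le C\e^{-c\lambda}\{f(\omega)+\e^{\delta\lambda}f_{p-\delta}\}^2\|Q\|_\rF^2.
\end{equation}
\end{proposition}

\begin{proof}
Given $X$ and $S$, every weight has mean one. With all weights equal to one, \eqref{eqn:estimator} is $X^\rH BX=Y^\rH WY$. Since $\E[W]=Q$, the first claim follows.

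For any $b\ge1$ such that $f\le bf_{p-\delta}$ off $E$, \eqref{eqn:filter} gives
\begin{equation} \label{eqn:resid}
\E[|U_t|^2\mid S]\le\{\e^{(\pi-4)\lambda}+b\e^{2\theta\lambda}\}f_{p-\delta}\le2b\e^{2\theta\lambda}f_{p-\delta}.
\end{equation}
Under our hypothesis this is at most $\sigma^2=2\e^{\delta\lambda/2}f_{p-\delta}$. Substituting $\check X=X-U$,
\[
\tilde I^E(\omega)-Y^\rH WY=2\,\mathrm{Re}\sum_{s\notin S}(\eta_s-1)\bar U_s(BX)_s+\sum_{s,t\notin S}(\eta_{st}-\eta_s-\eta_t+1)\bar U_sB_{st}U_t.
\]
Condition on $X$ and $S$. Group the first sum by the hole containing $s$, and the second by the unordered pair of holes containing $s$ and $t$. Every group has mean zero, and for different holes the coefficient in the second sum is $(\eta_s-1)(\eta_t-1)$. Within each sum the groups are therefore orthogonal. A hole that contains a good time has length less than $2R$, so the conditional second moment is at most
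\[
C\lambda^2\Big\{\sum_s|U_s|^2|(BX)_s|^2+\sum_{s,t}|B_{st}|^2|U_s|^2|U_t|^2\Big\}.
\]
Now average over $X$. Any linear form $Z$ in the $\epsilon_t$ has $\E|Z|^4\le C(\E|Z|^2)^2$, and $\E[\|BX\|^2\mid S]\le\e f(\omega)\|W\|_\rF^2$. With $\varepsilon=\pr(G_t=0)\le1/4$, we have $\|B\|_\rF\le\|W\|_\rF\le2\|Q\|_\rF$. The Cauchy--Schwarz inequality gives
\[
\E|\tilde I^E(\omega)-Y^\rH WY|^2\le C\lambda^2\{\sigma^2f(\omega)+\sigma^4\}\|Q\|_\rF^2,
\]
which is of the order required in \eqref{eqn:coupling}.

It remains to bound $Y^\rH(W-Q)Y$. Write $W_{st}-Q_{st}=Q_{st}\zeta_{st}$, so that $\E[\zeta_{st}]=0$ and $\E[\zeta_{st}^2]\le4\varepsilon$. By \eqref{eqn:var}, the variance given $S$ has expectation at most $C\varepsilon f(\omega)^2\|Q\|_\rF^2$. The mean given $S$ is $\sum_{s,t}Q_{st}\Gamma_{ts}\zeta_{st}$. As $G_t$ depends only on $S\cap[t-R,t+m+R]$, \eqref{eqn:mix} gives
\[
|\E[\zeta_{st}\zeta_{s't'}]|\le C\varepsilon\,\e^{-c(k-m-2R)_+},
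\]
where $k$ is the distance between $\{s,t\}$ and $\{s',t'\}$. Put $x_s=\sum_t|Q_{st}\Gamma_{ts}|$, so that $x_s^2\le\|\Gamma\|^2\sum_t|Q_{st}|^2$. The second moment of the conditional mean is then at most
\[
C\varepsilon\sum_{s,s'}x_sx_{s'}\e^{-c(|s-s'|-m-2R)_+}\le C\varepsilon\lambda^2f(\omega)^2\|Q\|_\rF^2.
\]
Since $\varepsilon\le C\e^{-c\lambda}$, this proves \eqref{eqn:coupling}.
\end{proof}

\subsection{Choosing the interpolation band}

By Corollary~\ref{cor:quadratic}, the set $E$ has to be learnt from the data. The candidates are the unions of cells with $|E|\le p-\delta$. Adding one more cell $\Delta$, with centre $\omega_\Delta$, keeps the measure below $p-\delta/2$. Let $t_0=R+1$. If $G_{t_0}=1$, select the candidate $E^*$ that minimises
\[
\Lambda(E)=\max_{\Delta\not\subset E}\big|\check Y^{E\cup\Delta}_{t_0}(\omega_\Delta)\big|^2,
\]
where the superscript is the set used for interpolation. This criterion estimates the largest power left outside $E$. If $G_{t_0}=0$, take $E^*$ empty. Our estimator is $\tilde I(\omega)=\tilde I^{E^*}(\omega)$.

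\begin{theorem}[Recovery of quadratic estimators] \label{thm:estimator}
For every $f\in\cF_\lambda$ there is an event $\Omega$, of probability at least $1-C\e^{-c\lambda}$, such that for all $\omega$ and all Hermitian $Q$,
\[
\E\big[|\tilde I(\omega)-\IQ(\omega)|^2\,1_\Omega\big]\le C\e^{-c\lambda}\{f(\omega)+\e^{\delta\lambda}f_{p-\delta}\}^2\|Q\|_\rF^2.
\]
At a strong frequency the right side is at most $C\e^{-c\lambda}f(\omega)^2\|Q\|_\rF^2$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the event that $f\le\e^{6\theta\lambda}f_{p-\delta}$ off $E^*$. On $\Omega$, the selected set is one of at most $2^D$ non-random candidates that satisfy \eqref{eqn:coupling}, and summing over them gives the bound. To bound $\pr(\Omega)$, condition on $S$ with $G_{t_0}=1$.

The set $E_+$ is a candidate. For $\Delta\not\subset E_+$, \eqref{eqn:Y}, \eqref{eqn:cells} and \eqref{eqn:resid} bound the variance of $\check Y^{E_+\cup\Delta}_{t_0}(\omega_\Delta)$ by $C\e^{3\theta\lambda}f_{p-\delta}$. So $\Lambda(E_+)\le\e^{4\theta\lambda}f_{p-\delta}$ with probability at least $1-C\e^{-\theta\lambda}$.

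Next take any candidate $E$ and any $\Delta\not\subset E$, and put $Z=\check Y^{E\cup\Delta}_{t_0}(\omega_\Delta)$. On $\Delta$, the transforms of the coefficient sequences of $Z$ and $Y_{t_0}(\omega_\Delta)$ differ by at most $\e^{-2\lambda}$. Integrating over the frequencies within $1/\lambda$ of $\omega_\Delta$, where $|\hat q(\nu-\omega_\Delta)|^2\ge1/2$, gives $\E|Z|^2\ge cf(\omega_\Delta)/\lambda$. The real or the imaginary part of $Z$ is a linear form in the $\epsilon_t$ with at least half of this variance. If independent variables have densities bounded by $K$, any linear combination of them whose squared coefficients sum to one has density bounded by $2^{1/2}K$ \citep{rudelson}. Apply this to a finite part of the linear form that carries half its variance; adding the independent remainder does not raise the bound on the density. We obtain
\[
\pr\{|Z|^2\le\e^{-\theta\lambda}f(\omega_\Delta)\}\le C\lambda^{1/2}\e^{-\theta\lambda/2}.
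\]
There are at most $2^DD$ pairs $(E,\Delta)$. With probability at least $1-C\e^{-c\lambda}$, every $\Delta\not\subset E^*$ therefore satisfies
\[
f(\omega_\Delta)\le\e^{\theta\lambda}\Lambda(E^*)\le\e^{\theta\lambda}\Lambda(E_+)\le\e^{5\theta\lambda}f_{p-\delta}.
\]
As $\log f$ varies by at most $\theta\lambda$ on a cell, $\Omega$ then occurs.
\end{proof}

\begin{corollary}[Optimal rate] \label{cor:rate}
With $Q$ and $L=\lceil(\lambda^2n)^{1/3}\rceil$ as in Example~\ref{exa:welch}, every strong frequency satisfies $\E[\{\tilde I(\omega)/f(\omega)-1\}^2\,1_\Omega]\le C(\lambda/n)^{2/3}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:estimator} with Example~\ref{exa:welch}, in which $\|Q\|_\rF^2\le C(\lambda/n)^{2/3}$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:weak}, the rate in Corollary~\ref{cor:rate} cannot be improved even with no gaps. Theorem~\ref{thm:estimator} also preserves constants. The standard deviation of the usual quadratic estimators is of order $f(\omega)\|Q\|_\rF$, and on that scale $\tilde I(\omega)-\IQ(\omega)$ tends to zero in probability at strong frequencies as $\lambda\to\infty$, however slowly. Limit distributions for the complete record therefore carry over unchanged. Since $Q$ need not be positive semi-definite, this covers higher-order lag-windows. It also covers the basis correction of \citet{astfalck}, applied to $Y$ with its least squares weights fixed in advance.
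\end{remark}

\subsection{Computation}

Each $y^t$ solves a convex feasibility problem in $\mathcal O(\lambda)$ variables, and the number of candidates depends only on $\delta$. The interpolants and $E^*$ are shared by all $\omega$ and $Q$. If $Q$ has bandwidth $L$, then \eqref{eqn:estimator} has $\mathcal O\{n(L+\lambda^2)\}$ terms. The probabilities $\E[G_sG_t]$ involve only the lag and the law of the mask, and the theory takes them as exact. The constants are far from optimised. In particular, the exponent $c$ comes from the qualitative Lemma~\ref{lem:dense} and is not explicit.

\section{Illustration with autoregressive spectra}

Let $f_{\mathrm{AR}}$ be the spectral density of a stationary Gaussian autoregression other than white noise, such as the {\sc ar}(4) model used by \citet{astfalck}. Passing white noise through its filter $k$ times gives $f=f_{\mathrm{AR}}^k$, which lies in $\cF_{\lambda/2}$ with $\lambda$ proportional to $k$. The level sets of $f_{\mathrm{AR}}$ are finite, so by Example~\ref{exa:shape} all but finitely many frequencies are strong or weak for some $\delta$. Let $k\to\infty$ with $k^4/n\to0$.

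For a first-order model with positive coefficient, the spectrum decreases in $|\omega|$ and the dividing line is $|\omega|=\pi p$. The classical factor \eqref{eqn:classical} grows exponentially in $k$ at every $\omega\ne0$. In contrast, the relative Fisher information tends to one for $|\omega|<\pi p$, where $\tilde I(\omega)$ behaves as though nothing were missing. It tends to zero for $|\omega|>\pi p$, where no estimator can avoid an exponential loss. With a tenth of the record observed, the lowest tenth of the frequency axis is recovered with full efficiency. For the {\sc ar}(4) model the recovered set is the region of measure $p$ on which the spectrum is highest.

These conclusions are analytical; we have not studied numerically how large the dynamic range must be for them to show. The transition near the quantile $f_p$, the exact exponent at weak frequencies and the extension to random fields are not settled here.

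\end{document}
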